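\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand\rD{{\rm D}}
\newcommand\ee{\varepsilon}
\newcommand\intr{{\rm int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof that border-collision bifurcations can create any number of coexisting chaotic attractors.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a stable fixed point of a piecewise-smooth map meets a switching manifold, many chaotic attractors can appear at once. Simpson proved this in every dimension $n \ge 2$, for open sets of parameters and in the presence of nonlinear terms, by finding a certain number $N[k,n]$ of disjoint trapping regions on which the $(kn)^{\rm th}$ iterate is expanding. We give a shorter, self-contained proof of a stronger statement: for each $k \ge 2$ the number of such regions can be made as large as we please. The idea is to use skew tent maps with slopes close to $1$ and $-1$. A one-step induction gives these maps arbitrarily long cycles of intervals, while their expansion is visible after two iterations. Neither the classification of skew tent maps nor any enumeration of orbits is needed. We also show that the case $k=1$, which the original statement includes but its proof does not treat, is false.
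\end{abstract}

\section{Introduction}
\label{sec:intro}

Models of systems that switch, stick or slip often lead to continuous maps made of two smooth pieces \cite{DiBu08}. A {\em border-collision bifurcation} (BCB) takes place when a fixed point reaches the surface on which the pieces meet. To leading order the nearby dynamics are those of a piecewise-linear family, the border-collision normal form \cite{NuYo92,Si16}.

A single BCB can lead from a stable fixed point straight to chaos. Glendinning \cite{Gl15} obtained an $n$-dimensional attractor in this way, by perturbing a map whose $n^{\rm th}$ iterate acts on each coordinate as a skew tent map. Wong and Yang \cite{WoYa19} obtained coexisting two-dimensional attractors. Pumari\~no, Rodr\'iguez and Vigil \cite{PuRo18} used renormalisation and products of tent maps to find arbitrarily many strange attractors in piecewise-linear maps of the plane. Simpson \cite{Si22} then showed that, in any dimension $n \ge 2$, a stable fixed point can give way to arbitrarily many chaotic attractors, and that this survives changes to the parameters and the addition of nonlinear terms. Later results on the persistence of chaos in BCBs \cite{SiGl24,GhSi25} concern the existence of one chaotic attractor, and we know of no other proof of Simpson's theorem.

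The proof in \cite{Si22} starts from a skew tent map whose attractor has exactly $k$ bands. It relies on the classification of skew tent maps, and on an ordering of $2k+1$ points of the critical orbit. The number $N[k,n]$ of resulting trapping regions is then computed from Burnside's lemma and three auxiliary lemmas.

The aim of this paper is to remove these steps. In \cite{Si22} the integer $k$ is both the number of bands and the number of iterations used to detect expansion, but there is no need for these to be equal. Near the slopes $1$ and $-1$ we can have as many bands as we like, while every iterate from the second onwards is expanding on them. With so many bands available, a trivial lower bound on the number of trapping regions is enough.

Several ingredients are borrowed. The product structure is Glendinning's \cite{Gl15}. The rescaling, the use of boxes, and the permutation that describes their motion are from \cite{Si22}. The renormalisation of skew tent maps goes back to Ito, Tanaka and Nakada \cite{ItTa79}, see also \cite{VeGl90,GhSi22}, and its use to multiply the attractors of a product appears in \cite[Lemma 2.2]{PuRo18}. Our contribution is to combine these so that the band count is independent of $k$. Everything we need is proved below.

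The results are stated in \S\ref{sec:results}. In \S\ref{sec:rescale} we reduce the problem to perturbations of a delay map, and in \S\ref{sec:fixed} we find the stable fixed point. Cycles of intervals are built in \S\ref{sec:cycles} and turned into trapping regions in \S\ref{sec:boxes}. Smoothness and expansion are checked in \S\ref{sec:expansion}, and \S\ref{sec:proof} completes the proof. The case $k=1$ is settled in \S\ref{sec:kOne}, and \S\ref{sec:conc} compares the two constructions.

\section{Main results}
\label{sec:results}

We use the definitions of \cite{Si22}. The norm $\|\cdot\|$ is Euclidean, and $e_1,\ldots,e_n$ is the standard basis of $\mathbb{R}^n$.

\begin{definition}
A {\em trapping region} of a map $f$ is a non-empty compact set $\Omega$ with $f(\Omega) \subset \intr(\Omega)$.
\end{definition}

\begin{definition}
\label{df:pws}
A map $f : \Omega \to \Omega$ is {\em piecewise-$C^r$} if $\Omega$ is the union of the closures of finitely many disjoint open regions $\Omega_i$ with piecewise-$C^r$ boundaries, and each $f|_{\Omega_i}$ has a $C^r$ extension to a neighbourhood of $\overline{\Omega_i}$. It is also {\em expanding} if, for some $\lambda > 1$, we have $\|\rD f(x) \xi\| \ge \lambda \|\xi\|$ for all $x \in \bigcup_i \Omega_i$ and $\xi \in \mathbb{R}^n$.
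\end{definition}

Let $n \ge 2$. Near a generic BCB, coordinates can be chosen \cite{Si16} so that the map is
\begin{equation}
f(x;\mu) = \begin{cases}
C_L x + \mu e_1 + E_L(x;\mu), & x_1 \le 0, \\
C_R x + \mu e_1 + E_R(x;\mu), & x_1 \ge 0.
\end{cases}
\label{eq:f}
\end{equation}
Here, for $S \in \{L,R\}$, the companion matrix $C_S$ is given by $C_S e_1 = c^S \in \mathbb{R}^n$ and $C_S e_j = e_{j-1}$ for $j \ge 2$. The terms $E_S$ are $C^1$ and $o(\|x\|+|\mu|)$, and they agree on $x_1 = 0$. We call \eqref{eq:f} piecewise-$C^r$ when its two pieces are $C^r$ in $x$.

The theorem to be reproved is the following.

\begin{theorem}[Simpson {\cite[Theorem 2.2]{Si22}}]
\label{th:simpson}
Let $n,k \ge 2$. There is a non-empty open set $U \subset \mathbb{R}^n \times \mathbb{R}^n$ with the following property. If $r \ge 1$ and $f$ is a piecewise-$C^r$ map \eqref{eq:f} with $(c^L,c^R) \in U$, then for some $\mu_0 > 0$,
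\begin{enumerate}
\item $f$ has an asymptotically stable fixed point whenever $-\mu_0 < \mu < 0$, and
\item $f$ has $N[k,n]$ disjoint trapping regions, on which $f^{kn}$ is piecewise-$C^r$ and expanding, whenever $0 < \mu < \mu_0$.
\end{enumerate}
Here
\[
N[k,n] = \frac{1}{kn} \sum_{d | n'} \varphi(d) \, k^{n/d},
\]
with $\varphi$ Euler's totient function and $n'$ the largest divisor of $n$ coprime to $k$.
\end{theorem}

As in \cite{Si22}, part (ii) asserts that this many regions exist; it is not an upper bound. The statement in \cite{Si22} reads $k \ge 1$, although the proof there assumes $k \ge 2$. The restriction cannot be avoided, because the statement is false for $k=1$ (Proposition \ref{pr:kOne}).

We prove more than Theorem \ref{th:simpson}.

\begin{theorem}
\label{th:main}
Let $n,k \ge 2$. Theorem \ref{th:simpson} holds with $N[k,n]$ replaced by any prescribed integer $N \ge 1$, the set $U$ being allowed to depend on $N$.
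\end{theorem}

In particular, any number of trapping regions can be obtained with the single iterate $f^{2n}$.

\section{Rescaling to a delay map}
\label{sec:rescale}

For $\mu \ne 0$ let $\sigma = {\rm sgn}(\mu)$ and use the coordinate
\[
z = \frac{x}{|\mu|} + \sigma \, (0,1,\ldots,1).
\]
This change of coordinates is a similarity, so it preserves all the properties in Theorem \ref{th:simpson}. It leaves the switching manifold at $z_1 = 0$, and turns $f$ into the map $F$ with pieces
\begin{equation}
F_S(z) = C_S z + \sigma e_n + \frac{E_S(x;\mu)}{|\mu|}, \qquad S \in \{L,R\}.
\label{eq:F}
\end{equation}
Fix $a,b > 0$. When $c^L = a e_n$, $c^R = -b e_n$ and $E_L = E_R = 0$, this is the delay map $G$ with pieces
\[
G_L(z) = (z_2,\ldots,z_n,\sigma + a z_1), \qquad
G_R(z) = (z_2,\ldots,z_n,\sigma - b z_1).
\]

We say that a property holds {\em for all $F$ near $G$} if there are a closed ball and a number $\eta > 0$ such that it holds whenever each $F_S$ is within $\eta$ of $G_S$ in the $C^1$ norm on that ball. The ball may be as large as we wish. So, for $F$ near $G$, any given finite composition of pieces of $F$ is as $C^1$-close as we wish, on any given bounded set, to the same composition of pieces of $G$.

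\begin{lemma}
\label{le:perturb}
Fix $\sigma = \pm 1$ and suppose a property holds for all $F$ near $G$. Then $(a e_n,-b e_n)$ has an open neighbourhood $U_\sigma$ such that, for each map \eqref{eq:f} with $(c^L,c^R) \in U_\sigma$, the property holds for \eqref{eq:F} for all sufficiently small $\mu$ of sign $\sigma$.
\end{lemma}

\begin{proof}
Choose $U_\sigma$ so that the affine part of \eqref{eq:F} is within $\eta/2$ of $G_S$ on the ball. On the ball $x = O(|\mu|)$, so the last term of \eqref{eq:F} tends to zero uniformly as $\mu \to 0$. So does its $z$-derivative $\rD_x E_S(x;\mu)$, because $\rD_x E_S$ is continuous and vanishes at $(0;0)$.
\end{proof}

\section{The stable fixed point}
\label{sec:fixed}

\begin{lemma}
\label{le:fixed}
If $\sigma = -1$ and $0 < a < 1$, then every $F$ near $G$ has an asymptotically stable fixed point.
\end{lemma}

\begin{proof}
The piece $G_L$ fixes $z^* = -\frac{1}{1-a}(1,\ldots,1)$, and the eigenvalues of $\rD G_L$ are the $n^{\rm th}$ roots of $a$. Thus $G_L$ is a contraction in a suitable norm. Take a closed ball for this norm, centred at $z^*$ and contained in $z_1 < 0$. For $F$ near $G$, the piece $F_L$ is a contraction of this ball into its interior.
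\end{proof}

\section{Long cycles of intervals}
\label{sec:cycles}

From here to the end of \S\ref{sec:expansion} we take $\sigma = 1$. Then $G(z) = (z_2,\ldots,z_n,h(z_1))$, where $h$ is the skew tent map
\[
h(w) = \begin{cases}
h_L(w) = 1 + a w, & w \le 0, \\
h_R(w) = 1 - b w, & w \ge 0.
\end{cases}
\]
By a {\em $p$-cycle} for $h$ we mean disjoint compact intervals $J_i \subset (-1,2)$, indexed by $i \in \mathbb{Z}_p$, such that $h(J_i) \subset \intr(J_{i+1})$ for every $i$.

\begin{lemma}
\label{le:cycle}
For each $\ell \ge 0$ there is an open neighbourhood $V_\ell$ of $(1,1)$ such that $h$ has a $2^\ell$-cycle whenever $(a,b) \in V_\ell$, $b > 1$ and $ab > 1$.
\end{lemma}

\begin{proof}
On $V_0 = \left( \frac{9}{10},\frac{11}{10} \right)^2$ the interval $\left[ -\frac{1}{2},\frac{5}{4} \right]$ is a $1$-cycle. Given $V_\ell$, put
\[
V_{\ell+1} = \left\{ (a,b) \in V_0 \;:\; (b^2,ab) \in V_\ell \right\},
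\]
and take $(a,b) \in V_{\ell+1}$ with $b > 1$ and $ab > 1$. The skew tent map $\tilde{h}$ with parameters $(\tilde{a},\tilde{b}) = (b^2,ab)$ has $\tilde{b} > 1$ and $\tilde{a} \tilde{b} > 1$, so by induction it has a $2^\ell$-cycle $(\tilde{J}_i)$.

Let $\kappa = 1-b \in \left( -\frac{1}{10},0 \right)$ and $\rho(w) = (1 - \kappa w)/b$. For $w \in (-1,2)$ we have $|\kappa w| < \frac{1}{5}$ and $\frac{2}{3} < \rho(w) < \frac{6}{5}$, and
\begin{equation}
h(\kappa w) = \rho \big( \tilde{h}(w) \big), \qquad h(\rho(w)) = \kappa w.
\label{eq:renorm}
\end{equation}
Indeed, both sides of the first identity equal $1 + a \kappa w$ when $w \ge 0$, and $1 - b \kappa w$ when $w \le 0$. The second holds because $\rho(w) > 0$.

Choose compact intervals $K_{i+1} \subset \intr(\tilde{J}_{i+1})$ that contain $\tilde{h}(\tilde{J}_i)$ in their interiors, and set
\[
J_{2i} = \kappa \tilde{J}_i, \qquad J_{2i+1} = \rho(K_{i+1}).
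\]
By \eqref{eq:renorm} each of these intervals maps into the interior of the next. Those of even index are disjoint and lie in $\left( -\frac{1}{5},\frac{1}{5} \right)$. Those of odd index are disjoint and lie in $\left( \frac{2}{3},\frac{6}{5} \right)$. So together they form a $2^{\ell+1}$-cycle.
\end{proof}

\section{Trapping regions}
\label{sec:boxes}

Let $n,k \ge 2$ and $N \ge 1$ be given. We now fix the parameters. For a word $u = u_1 \cdots u_i$ in the letters $L$ and $R$, write $h_u = h_{u_i} \circ \cdots \circ h_{u_1}$, the empty word giving the identity. Let $\zeta_u$ be the unique zero of the affine function $h_u$.

Take $p = 2^\ell \ge nN$, and choose $(a,b) \in V_\ell$ with
\begin{gather}
0 < a < 1, \qquad a^2 b > 1, \label{eq:ab} \\
h_u(0) \ne 0 \quad \text{for all non-empty words $u$ of length less than $k$.} \label{eq:generic}
\end{gather}
This is possible. The open subset of $V_\ell$ defined by \eqref{eq:ab} contains $(\tau^{-1},\tau^3)$ for $\tau$ slightly larger than $1$. Each $h_u(0)$ is a polynomial in $(a,b)$ with constant term $1$, so \eqref{eq:generic} excludes only a nowhere dense set.

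Since \eqref{eq:ab} implies $b > 1$ and $ab > 1$, Lemma \ref{le:cycle} provides a $p$-cycle $(J_i)$. Write $J_i[\delta]$ for the closed $\delta$-neighbourhood of $J_i$. For small $\ee > 0$ the intervals $J_i[n\ee]$ are disjoint, lie in $(-1,2)$, and satisfy $h(J_i[n\ee]) \subset \intr(J_{i+1})$. Fix such an $\ee$, avoiding the finitely many values for which an endpoint of some $J_i[j\ee]$, $1 \le j \le n$, equals some $\zeta_u$ with $u$ of length less than $k$. For $v \in \mathbb{Z}_p^n$ define the box
\[
\Phi_v = J_{v_1}[n\ee] \times J_{v_2}[(n-1)\ee] \times \cdots \times J_{v_n}[\ee].
\]

\begin{lemma}
\label{le:trap}
Every $F$ near $G$ has $N$ disjoint trapping regions, each a union of boxes $\Phi_v$.
\end{lemma}

\begin{proof}
Let $\psi(v) = (v_2,\ldots,v_n,v_1+1)$. Then
\[
G(\Phi_v) = J_{v_2}[(n-1)\ee] \times \cdots \times J_{v_n}[\ee] \times h(J_{v_1}[n\ee]) \subset \intr \big( \Phi_{\psi(v)} \big).
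\]
By compactness $F(\Phi_v) \subset \intr \big( \Phi_{\psi(v)} \big)$ for all $v$ and all $F$ near $G$. The boxes are disjoint, so their unions along the orbits of the permutation $\psi$ are disjoint trapping regions. Since $\psi^n$ adds $1$ to every entry, $\psi^{pn}$ is the identity. Hence an orbit has at most $pn$ elements, and the number of orbits is at least $p^n/(pn) \ge p/n \ge N$.
\end{proof}

\section{Smooth pieces and expansion}
\label{sec:expansion}

\begin{lemma}
\label{le:expand}
For all $F$ near $G$, the iterate $F^{kn}$ is piecewise-$C^r$ and expanding on each trapping region of Lemma \ref{le:trap}.
\end{lemma}

\begin{proof}
Fix a box $\Phi_v$ and a word $s = s_1 \cdots s_{kn}$; there are finitely many such pairs. Let $\phi_t$ be the first component of $F_{s_{t-1}} \circ \cdots \circ F_{s_1}$, with $\phi_1(z) = z_1$. The points of $\Phi_v$ with itinerary $s$ form the set
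\[
P_s = \left\{ z \in \Phi_v \;:\; \phi_t(z) \le 0 \text{ if } s_t = L, \;\; \phi_t(z) \ge 0 \text{ if } s_t = R, \;\; t = 1,\ldots,kn \right\}.
\]
These sets cover $\Phi_v$, and on $P_s$ the iterate $F^{kn}$ equals the $C^r$ map $F_s = F_{s_{kn}} \circ \cdots \circ F_{s_1}$. We show that each non-empty $P_s$ is a $C^r$-diffeomorphic image of a cube, that their interiors are disjoint, and that $F_s$ expands.

\medskip
\noindent{\em The sets $P_s$ for $G$.}
For $j = 1,\ldots,n$ let $u^j = s_j s_{n+j} \cdots s_{(k-1)n+j}$. Since $G$ is a delay map,
\begin{equation}
G_s(z) = \big( h_{u^1}(z_1),\ldots,h_{u^n}(z_n) \big),
\label{eq:product}
\end{equation}
and for $0 \le i < k$ we have $\phi_{in+j}(z) = h_u(z_j)$, where $u$ consists of the first $i$ letters of $u^j$. So $P_s$ is defined by $k+2$ upper or lower bounds on each $z_j$. The bounds are the $k$ numbers $\zeta_u$ and the two endpoints of the $j^{\rm th}$ side of $\Phi_v$. They are distinct. The endpoints differ from the $\zeta_u$ by the choice of $\ee$, and $\zeta_u = \zeta_{uu'}$ with $u'$ non-empty would give $h_{u'}(0) = 0$, contrary to \eqref{eq:generic}.

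\medskip
\noindent{\em The sets $P_s$ for $F$.}
Work on a closed ball $B$ with $\Phi_v \subset \intr(B)$. For $F$ near $G$, each bound $\zeta_u$ is replaced by the function $z_j - \phi_{in+j}(z)/h_u'$, which is $C^r$ and is $C^1$-close to the constant $\zeta_u$. At every point of $B$ the bounds therefore keep the strict order they have for $G$. Thus
\[
P_s = \left\{ z \in B \;:\; \alpha_j(z) \le z_j \le \beta_j(z), \;\; j = 1,\ldots,n \right\},
\]
where $\alpha_j$ is the greatest lower bound in the list and $\beta_j$ is the least upper bound. If $\alpha_j > \beta_j$ for some $j$, then $P_s$ is empty for both $F$ and $G$. Otherwise it is non-empty for $G$, and the $C^r$ map $\Theta$ with components
\[
\Theta_j(z) = \frac{z_j - \alpha_j(z)}{\beta_j(z) - \alpha_j(z)}
\]
is $C^1$-close on $B$ to an invertible affine map that sends a box in $\intr(B)$ onto $[0,1]^n$. By the inverse function theorem for small perturbations of affine maps, $\Theta$ is a $C^r$ diffeomorphism from $\intr(B)$ onto a neighbourhood of $[0,1]^n$.

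Hence $P_s = \Theta^{-1}([0,1]^n)$ is the closure of its interior and has a piecewise-$C^r$ boundary. In its interior all the defining inequalities are strict, so different words give disjoint interiors. These interiors are the regions required by Definition \ref{df:pws}.

\medskip
\noindent{\em Expansion.}
If $P_s$ is non-empty for $F$, then it is non-empty for $G$. So each $u^j$ is the itinerary of an orbit of $h$ that stays in $(-1,2)$. Since $h > 0$ on $(-1,0]$, the word $u^j$ does not contain $LL$. As $k \ge 2$, it has $q \ge 1$ letters $R$ and at most $q+1 \le 2q$ letters $L$. By \eqref{eq:ab},
\[
|h_{u^j}'| \ge a^{2q} b^q \ge a^2 b > 1.
\]
Then \eqref{eq:product} gives $\|\rD G_s \, \xi\| \ge a^2 b \, \|\xi\|$ for all $\xi$. For $F$ near $G$ it follows that $\|\rD F_s(z) \xi\| \ge \frac{1}{2}(1 + a^2 b) \|\xi\|$ on $P_s$.
\end{proof}

Smoothness beyond $C^1$ is needed only on $P_s$, where each piece of $F$ is evaluated in its own closed half-space. It is therefore enough that each piece has a $C^r$ extension from that half-space.

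\section{Proofs of Theorems \ref{th:simpson} and \ref{th:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $(a,b)$ as in \S\ref{sec:boxes}. Apply Lemma \ref{le:perturb} with $\sigma = -1$ to the conclusion of Lemma \ref{le:fixed}, and with $\sigma = 1$ to the conclusions of Lemmas \ref{le:trap} and \ref{le:expand}. The set $U = U_{-1} \cap U_1$ is open, contains $(a e_n,-b e_n)$, and has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simpson}]
Apply Theorem \ref{th:main} with $N = N[k,n]$.
\end{proof}

Taking $n = k = 2$ in Theorem \ref{th:main} also gives the two-dimensional result \cite[Theorem 2.1]{Si22}, now with the iterate $f^4$ for every $N$.

\section{The case $k = 1$}
\label{sec:kOne}

Since $N[1,n] = 1$, the case $k=1$ of Theorem \ref{th:simpson} would provide a trapping region on which $f^n$ is expanding. No choice of $(c^L,c^R)$ achieves this. This section is not used in the proofs above.

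\begin{proposition}
\label{pr:kOne}
Suppose \eqref{eq:f} with $E_L = E_R = 0$ has an asymptotically stable fixed point for some $\mu < 0$. Then for no $\mu$ does it have a trapping region on which $f^n$ is piecewise-$C^1$ and expanding.
\end{proposition}

\begin{proof}
Let the stable fixed point $x$ belong to the piece $S$. Adding the components of $f(x) = x$ gives $\big( 1 - \sum_j c^S_j \big) x_1 = \mu$, that is, $\det(I - C_S) \, x_1 = \mu$. So $x_1 \ne 0$, and stability forces all eigenvalues of $C_S$ into the open unit disc. Then $\det(I - C_S) > 0$, so $x_1 < 0$ and $S = L$. In particular $|c^L_n| = |\det(C_L)| < 1$.

Now let $\mu$ be arbitrary and put $\xi = (1,-c^L_1,\ldots,-c^L_{n-1})$, so that $C_L \xi = c^L_n e_n$. For all $x$, $t$ and $j \ge 2$ we have $f(x + t e_j) = f(x) + t e_{j-1}$. Hence if $x_1 < 0$ and $t$ is small,
\[
f^n(x + t \xi) = f^n(x) + t c^L_n e_1 .
\]
As $|c^L_n| < 1 \le \|\xi\|$, the map $f^n$ does not expand at any point with $x_1 < 0$. A trapping region $\Omega$ on which $f^n$ is expanding must therefore lie in $x_1 \ge 0$. But then $f^n$ is a single expanding affine map on $\Omega$, so $f^n(\Omega)$ has a larger diameter than $\Omega$. This contradicts $f^n(\Omega) \subset \Omega$.
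\end{proof}

The same argument applies to any $\ell^p$ norm. The $k=1$ statement becomes true if $f^n$ is replaced by $f^{2n}$, by Theorem \ref{th:main}.

\section{Discussion}
\label{sec:conc}

The proof rests on two features of skew tent maps with $(a,b)$ near $(1,1)$. Renormalisation fixes this point, which yields arbitrarily many bands. Orbits in the bands never use the contracting branch twice running, which yields expansion at a rate of at least $a^2 b$ however many bands there are.

The open sets obtained here are not those of \cite{Si22}. Ours are centred at points $(a e_n,-b e_n)$ with $(a,b)$ close to $(1,1)$, and we give no estimate of their size. The analysis in \cite{Si22} carries further information that the theorem does not require: it treats whole regions of $k$-band skew tent maps, and identifies $N[k,n]$ as the exact number of orbits of $\psi$ on $\mathbb{Z}_k^n$. We have not reproved those facts. Nor have we addressed the question, raised there, of whether each trapping region in that construction contains only one attractor.

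\end{document}
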